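\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Isometric rigidity of $L^p$-spaces with metric space targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
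We determine all isometries of $L^p(\Omega,X)$ for a standard probability space $\Omega$, an arbitrary complete separable metric space $X$ and $1\le p<\infty$. For atomless $\Omega$, they are all induced by automorphisms of $\Omega$ and families of isometries of $X$ if and only if $X$ is neither an $\ell^p$-product nor self-similar. We prove a corresponding criterion for $p=\infty$ and length spaces. For complete Riemannian manifolds this settles the whole range $1\le p\le\infty$, with no irreducibility assumption. Along the way we decompose every complete separable metric space, uniquely, into a Hilbert factor and a direct integral of irreducible spaces.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

Let $(\Omega,\mu)$ be a finite measure space, $(X,d)$ a metric space and $1\le p\le\infty$. We write $L^p(\Omega,X)$ for the measurable maps $f:\Omega\to X$ with separable range such that $d(f,x)\in L^p(\Omega)$ for $x\in X$. They are taken up to null-sets and metrized by
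\[
d_{L^p}(f,g)=\|d(f,g)\|_{p}.
\]
For separable $X$, two groups act on this space by isometries:
\begin{enumerate}
\item the group $\Aut(\Omega)$ of measure-preserving automorphisms, by $f\mapsto f\circ\varphi$;
\item the group $L^p(\Omega,\Isom(X))$ of maps $\rho:\Omega\to\Isom(X)$ such that $\omega\mapsto\rho_\omega(x)$ lies in $L^p(\Omega,X)$ for all $x$, by $(\rho f)(\omega)=\rho_\omega(f(\omega))$.
\end{enumerate}
For $p=\infty$, the first group extends to the group $\Aut^*(\Omega)$ of automorphisms that only preserve null-sets.

Lenze \cite[Theorem A]{Len} proved that (1) and (2) generate all isometries when $\Omega$ is standard, $p=2$ and $X$ is a complete Riemannian manifold of dimension at least two with irreducible universal cover. He asked what happens for $p\ne2$. We find the exact condition on the target, for every finite exponent.

Let $Y\times_pZ$ denote the product with the metric $\|(d_Y,d_Z)\|_p$. A space with at least two points is \emph{$p$-irreducible} if in each decomposition $Y\times_pZ$ one factor is a point. A \emph{similarity} is a bijection multiplying all distances by a factor $\lambda>0$. A space is \emph{self-similar} if it has a similarity onto itself with $\lambda\neq1$.

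\begin{introthm}\label{A}
Let $\Omega$ be a standard probability space, $X$ a complete separable metric space with at least two points, and $1\le p<\infty$. If $X$ is $p$-irreducible and not self-similar, then
\begin{equation}\label{rigid}
\Isom(L^p(\Omega,X))=L^p(\Omega,\Isom(X))\rtimes\Aut(\Omega).
\end{equation}
If $\Omega$ is not purely atomic, then both conditions are necessary for \eqref{rigid}.
\end{introthm}

There is no assumption on curvature, dimension, local compactness or connectedness. Already for $p=2$, the theorem covers manifolds outside the scope of \cite{Len}, such as the circle, irreducible flat tori and irreducible quotients of $\mathbb H^2\times\mathbb H^2$.

At the endpoint $p=\infty$ some connectedness enters. Call $X$ \emph{uniformly chainable} if for all $r,R>0$ there is $N$ such that any two points at distance at most $R$ are joined by a chain of $N$ steps of size at most $r$. Length spaces and compact connected spaces have this property.

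\begin{introthm}\label{B}
Let $\Omega$ be a standard probability space and $X$ a complete, separable, uniformly chainable metric space with at least two points. If $X$ is $\infty$-irreducible, then
\begin{equation}\label{rigidinfty}
\Isom(L^\infty(\Omega,X))=L^\infty(\Omega,\Isom(X))\rtimes\Aut^*(\Omega).
\end{equation}
The converse holds unless $\Omega$ is a single atom.
\end{introthm}

We also describe the isometries when rigidity fails. For a real Hilbert space $H$, let $H^{(p)}$ be $H$ with the distance $\|x-y\|^{2/p}$. This is a metric if $p\geq2$; for $p<2$ we only allow $H=0$. The space $\R^{(p)}$ is the \emph{$p$-line}. A measurable field $X_\bullet=(X_s)_{s\in S}$ of complete separable metric spaces has a direct integral $L^p(S,X_\bullet)$, see section~\ref{fields}. For $p<\infty$, we call the field \emph{admissible} if almost every $X_s$ is $p$-irreducible and not a $p$-line.

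\begin{introthm}\label{C}
Let $1\le p<\infty$. Every complete separable metric space $X$ is isometric to $H^{(p)}\times_pL^p(S,X_\bullet)$ for a Hilbert space $H$ and an admissible field $X_\bullet$ over a standard measure space $S$.
\end{introthm}

\begin{introthm}\label{D}
Let $1\le p<\infty$, and let $X_\bullet$, $Y_\bullet$ be admissible fields over standard measure spaces $S,S'$. The isometries
\[
H^{(p)}\times_pL^p(S,X_\bullet)\longrightarrow K^{(p)}\times_pL^p(S',Y_\bullet)
\]
are precisely the maps $(h,f)\mapsto(Uh,\gamma f)$, where $U:H\to K$ is an isometry of Hilbert spaces and
\begin{equation}\label{form}
(\gamma f)(t)=\rho_t\big(f(\varphi(t))\big).
\end{equation}
Here $\varphi:S'\to S$ is a nonsingular isomorphism with Jacobian $J_\varphi$, and $\rho_t:X_{\varphi(t)}\to Y_t$ is a $p$-integrable family of similarities with factors $J_\varphi(t)^{1/p}$.
\end{introthm}

In particular, the decomposition in Theorem~\ref{C} is unique. It gives
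\begin{equation}\label{LpX}
L^p(\Omega,X)=L^2(\Omega,H)^{(p)}\times_pL^p(\Omega\times S,X_\bullet),
\end{equation}
so Theorem~\ref{D} lists all isometries $L^p(\Omega,X)\to L^p(\Omega',Y)$ for \emph{arbitrary} complete separable $X$ and $Y$. For manifolds the outcome is the following.

\begin{introcor}\label{E}
Let $\Omega$ be a standard probability space and let $M,N$ be complete connected Riemannian manifolds of positive dimension.
\begin{enumerate}
\item If $1\le p<\infty$, $p\ne2$ and $M$ is not a Euclidean space, then \eqref{rigid} holds for $M$. Formula \eqref{rigidinfty} holds for every $M$.
\item If $1\le p\le\infty$ and $p\ne2$, then $L^p(\Omega,M)$ and $L^p(\Omega,N)$ are isometric if and only if $M$ and $N$ are.
\item Write $M=\R^k\times\prod_{j}\prod_{i}c_{ji}M_j$, where the $M_j\not\cong\R$ are irreducible and pairwise non-similar and the $c_{ji}>0$ are scaling factors. Put $\Omega_j=\bigsqcup_i(\Omega,c_{ji}^2\mu)$. Then $L^2(\Omega,M)=L^2(\Omega,\R^k)\times\prod_jL^2(\Omega_j,M_j)$, and its isometry group is
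\[
\Isom(L^2(\Omega,\R^k))\times\prod_j\big(L^2(\Omega_j,\Isom(M_j))\rtimes\Aut(\Omega_j)\big).
\]
\end{enumerate}
\end{introcor}

A formula like (3) is sketched in the last remark of \cite{Len} for simply connected $M$ and atomless $\Omega$. Note that the factors have to be grouped by similarity class, and not only by isometry class.

Finally we determine what remains without separability.

\begin{introthm}\label{F}
Let $1\le p<\infty$, let $(\Omega,\mu)$, $(\Omega',\mu')$ be arbitrary finite measure spaces, and let $X,Y$ be complete $p$-irreducible metric spaces which are not $p$-lines. For every isometry $\gamma:L^p(\Omega,X)\to L^p(\Omega',Y)$ there is a Boolean isomorphism $\Psi$ of the measure algebras with
\[
\int_Ad^p(f,g)\,d\mu=\int_{\Psi(A)}d^p(\gamma f,\gamma g)\,d\mu'\qquad\text{for all }A,f,g.
\]
On the other hand, there is a complete, non-separable, $p$-irreducible $X$ which is not self-similar and for which $L^p([0,1],X)$ has an isometry not of the form \eqref{form}.
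\end{introthm}

Besides \cite{Len} and its sequel on the Ebin metric \cite{LenEbin}, the closest work is that of Lytchak \cite{Lyt}. For $p=2$, he proves that any two product decompositions of a complete metric space without line factors have a common refinement. He splits such a space into an atomic and an atomless part, and deduces a de Rham theorem for proper spaces, going beyond \cite{EH,FL}. Theorem~\ref{C} also resolves the atomless part into irreducible spaces. An instance of Theorem~\ref{D}, for certain fields of discrete subsets of $\R$, underlies his counterexample to a question of Ulam. The Hilbert factor for $p=2$ is due to Foertsch, Lytchak and Soultanis \cite{FLS}.

For Banach space targets, results of the form \eqref{form} go back to Banach, Lamperti \cite{Lam}, Cambern \cite{Cam} and Sourour \cite{Sou}. Linear counterparts of Theorem~\ref{C} are studied in \cite{Beh}, and Greim \cite{Gre} proved the linear counterpart of the first half of Theorem~\ref{F} for $p=1$.

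For $p=\infty$ we have no criterion beyond the uniformly chainable case. Example~\ref{exinfty} shows that Theorem~\ref{B} fails for general connected targets.

\subsection{General strategy}

As in \cite{Len}, we show that the only product decompositions of $L^p(\Omega,X)$ are those given by the subsets of $\Omega$. An isometry must then permute these subsets, and \eqref{form} follows. In \cite{Len} the decompositions are found by means of angles, affine maps and holonomy, which are not available here. Instead we show that an arbitrary decomposition commutes with those given by subsets, so that it can be analysed one fibre at a time.

For $p<\infty$ we prove in section~\ref{commfinite} that any two decompositions of a complete space commute, unless a $p$-line splits off. The case $p=2$ is Lytchak's \cite[Theorem E]{Lyt}, and we use the same linearization, with $d^p$ in place of $d^2$. The rest of our proof is different. In place of his convex functional we use an identity which turns non-commuting projections into translations of the space, and then approximation by integer polynomials. For $p=\infty$, section~\ref{comminfty} gives a metric version of McKenzie's refinement theorem for connected reflexive relations \cite{McK}. That theorem was applied to finite metric spaces in \cite{FA}.

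In section~\ref{split} we classify the decompositions of $L^p$-spaces, using the zero-one law for non-separable targets, and prove Theorem~\ref{C}. The remaining results are derived in section~\ref{main}.

\section{Preliminaries}

\subsection{Measure spaces}
A \emph{standard measure space} is, up to null-sets, a Polish space with a completed finite Borel measure, possibly zero. Its \emph{measure algebra} consists of the measurable sets modulo null-sets. A \emph{nonsingular isomorphism} $\varphi:(S',\nu')\to(S,\nu)$ is a bijection between conull subsets such that $\varphi$ and $\varphi^{-1}$ preserve measurable sets and null-sets. Its \emph{Jacobian} is defined by $\nu(\varphi(A))=\int_AJ_\varphi\,d\nu'$. We use the following classical facts.
\begin{enumerate}
\item[(M1)] Every Boolean isomorphism between the measure algebras of standard measure spaces has the form $A\mapsto\varphi^{-1}(A)$ for a nonsingular isomorphism $\varphi$, unique almost everywhere \cite[Theorem 15.10]{Kec}.
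\item[(M2)] A $\sigma$-complete Boolean algebra with a finite, strictly positive, countably additive measure $\nu$, for which the metric $\nu(P\triangle Q)$ is separable, is the measure algebra of a standard measure space. Atomless standard probability spaces are isomorphic to $[0,1]$. See \cite[Sections 9.3, 9.4]{Bog}.
\item[(M3)] If $S$ is standard, $W$ is Polish and $E\subset S\times W$ is Borel, then the projection $A$ of $E$ to $S$ is measurable, and there is a measurable map $A\to W$ with graph in $E$ \cite[Theorems 18.1, 21.10]{Kec}.
\end{enumerate}

\subsection{Splittings}
Throughout, $p\in[1,\infty]$ is fixed and metric spaces are non-empty.

\begin{definition}
A \emph{splitting} $P$ of a metric space $Z$ is a pair of pseudometrics $(d_P,d_P^\perp)$ with $d=\|(d_P,d_P^\perp)\|_p$, such that for all $x,y\in Z$ there is a point $P(x,y)\in Z$ with
\[
d_P(P(x,y),x)=0=d_P^\perp(P(x,y),y).
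\]
It is \emph{trivial} if one of the pseudometrics vanishes. A splitting $Q$ \emph{respects} $P$ if $d_P(x,x')=d_P(y,y')=0$ implies $d_P(Q(x,y),Q(x',y'))=0$.
\end{definition}

Splittings are the same thing as decompositions $Z=Y\times_p\overline Y$. The point $P(x,y)$ has the first coordinate of $x$ and the second coordinate of $y$.

\begin{lemma}\label{dense}
Let $Z$ be complete and $(z_n)$ dense. Two pseudometrics $a,b$ on $\{z_n\}$ with $\|(a,b)\|_p=d$ extend to a splitting if and only if
\begin{equation}\label{inf}
\inf_k\big(a(z_n,z_k)+b(z_k,z_m)\big)=0\qquad\text{for all }n,m.
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from density. Conversely, $a$ and $b$ extend continuously to $Z$, and $\inf_z(a(x,z)+b(z,y))=0$ for all $x,y$. A minimizing sequence is Cauchy for $a$ and for $b$, hence for $d$. Its limit is the required point.
\end{proof}

\subsection{Fields of metric spaces}\label{fields}
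Compare \cite{Mon,AH} for the following notions. A \emph{field} $X_\bullet$ over a standard measure space $(S,\nu)$ is a family of complete metric spaces $X_s$ together with sections $\xi_0,\xi_1,\dots$, such that $\{\xi_n(s)\}$ is dense in $X_s$ and $d(\xi_n,\xi_m)\in L^p(S)$ for all $n,m$. The space $L^p(S,X_\bullet)$ consists of the sections $f$ with $d(f,\xi_n)\in L^p(S)$ for all $n$, up to null-sets. The function $d(f,g)=\inf_n(d(f,\xi_n)+d(\xi_n,g))$ is measurable, and $d_{L^p}(f,g)=\|d(f,g)\|_p$ is a complete metric by the usual Riesz--Fischer argument. A constant field, with constant sections $\xi_n$, gives $L^p(S,X)$. The family $(\rho_t)$ in \eqref{form} is called \emph{$p$-integrable} if every section $t\mapsto\rho_t(\xi_n(\varphi(t)))$ lies in $L^p(S',Y_\bullet)$.

Each measurable $A\subset S$ defines a splitting $P_A=(d_A,d_{A^c})$, where
\[
d_A(f,g)=\|\chi_A\,d(f,g)\|_p .
\]
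The section $P_A(f,g)$ equals $f$ on $A$ and $g$ elsewhere. We use the same notation in $L^p(\Omega,X)$ for arbitrary $\Omega$ and $X$.

\begin{lemma}\label{simple}
Let $p<\infty$. A closed subset of $L^p(S,X_\bullet)$ which contains all $\xi_n$ and is stable under all operations $P_A$ is the whole space. For every finite measure space $\Omega$ and complete $X$, the simple functions are dense in $L^p(\Omega,X)$.
\end{lemma}

\begin{proof}
Let $f_N(s)$ be the first of $\xi_0(s),\dots,\xi_N(s)$ that is nearest to $f(s)$. Then $f_N$ lies in the subset and $d(f_N,f)$ decreases to $0$, so $f_N\to f$ by dominated convergence. For the second claim take the $\xi_n$ to be constants dense in the range of $f$.
\end{proof}

For $p<\infty$ it follows that
\begin{equation}\label{fubini}
L^p(\Omega,L^p(S,X_\bullet))=L^p(\Omega\times S,X_\bullet),
\end{equation}
and likewise for a constant complete target over arbitrary finite measure spaces. Indeed, the obvious map on simple functions extends to an isometric embedding with closed image. The image contains the $\xi_n$, respectively the constants. It is stable under $P_A$ for rectangles $A$, hence for the algebra they generate, hence by approximation for all measurable $A$.

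\subsection{Linearization}\label{lin}
In this subsection $p<\infty$. The construction comes from Schoenberg \cite{Sch}; for $p=2$ it is applied to splittings in \cite[Section 3]{Lyt}. Fix a base point $o\in Z$ and put
\[
\ip xy=\tfrac12\big(d^p(x,o)+d^p(y,o)-d^p(x,y)\big).
\]
Let $V=V(Z)$ be the real span of the functions $\ip x\cdot$ on $Z$. The kernel extends to a symmetric, possibly indefinite, bilinear form on $V$, for which pairing with $\ip y\cdot$ is evaluation at $y$. We identify $x$ with $\ip x\cdot$, which is legitimate because
\[
\ip{x-y}{x-y}=d^p(x,y).
\]
Thus $Z$ spans $V$ and $o=0$. For $v\in V$, the function $\ip v\cdot$ on $Z$ is continuous and determines $v$. If $Z$ is complete, this gives the following closure property:
\begin{equation}\label{closure}
\text{$(z_n)$ Cauchy in $Z$, \ $\ip{z_n}y\to\ip vy$ for all $y\in Z$}\ \Longrightarrow\ v=\lim z_n\in Z.
\end{equation}

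\begin{lemma}\label{proj}
Splittings of $Z$ correspond bijectively to self-adjoint idempotents $P$ of $V$ with $PZ+(1-P)Z\subset Z$. Under this correspondence $P(x,y)=Px+(1-P)y$ and $d_P(x,y)=d(Px,Py)$. If $P$ and $Q$ commute, then $Q$ respects $P$.
\end{lemma}

\begin{proof}
Given a splitting, let $k,k^\perp$ be the kernels formed from $d_P,d_P^\perp$. Their sum is the kernel of $Z$, and $\ip{P(x,y)}z=k(x,z)+k^\perp(y,z)$. Put $Px=P(x,o)$. Then $\ip{Px}z=k(x,z)=\ip x{Pz}$, so $P$ preserves linear relations and extends to a self-adjoint idempotent of $V$. The two formulas follow. Conversely, an idempotent as stated defines a splitting by $d(Px,Py)$ and $d((1-P)x,(1-P)y)$. Finally, if $PQ=QP$, then $P$ maps $Q(x,y)$ to $Q(Px,Py)$.
\end{proof}

Let $\cL(Z)=\{w\in V:Z+\R w\subset Z\}$. This is a linear subspace contained in $Z$, so the form is positive definite on it. A \emph{line factor} is a factor isometric to $\R^{(p)}$. The next lemma is \cite[Theorem 1.1]{FLS} when $p=2$.

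\begin{lemma}\label{hilbert}
A complete metric space $Z$ has exactly one splitting $Z=H^{(p)}\times_pZ_0$ with $H$ a Hilbert space and $Z_0$ without line factors. For any base point, $Z$ has a line factor if and only if $\cL(Z)\ne0$.
\end{lemma}

\begin{proof}
Let $(w_n)$ be Cauchy in $\cL(Z)$, with limit $w\in Z$. By \eqref{closure} applied to $z+tw_n$, we get $w\in\cL(Z)$. So $\cL(Z)$ is a Hilbert space, and its metric as a subset of $Z$ is $\|\cdot\|^{2/p}$. For $p<2$ the triangle inequality forces it to be zero. Each $\ip v\cdot$ is continuous on $\cL(Z)$, so the Riesz theorem yields a self-adjoint projection $\Pi$ of $V$ onto $\cL(Z)$. It is a splitting, since $y+\Pi(x-y)\in Z$ for $x,y\in Z$.

Now consider any decomposition $Z=H^{(p)}\times_pZ_0$, with the origin of $H$ placed at the first coordinate of $o$. Then $V(Z)=H\oplus V(Z_0)$ orthogonally, and $\cL(Z)=H\oplus\cL(Z_0)$. Together with the existence of $\Pi$, this proves the last assertion. It also shows that $Z_0$ has no line factor exactly when $H=\cL(Z)$, that is, when the splitting is $\Pi$.
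\end{proof}

\section{Commutation of splittings}

\subsection{Finite exponents}\label{commfinite}

\begin{theorem}\label{commute}
Let $1\le p<\infty$ and let $Z$ be a complete metric space without line factors. Then any two splittings of $Z$ commute.
\end{theorem}

\begin{proof}
Suppose that $PQ\neq QP$, and put $T=PQ(1-P)$, with adjoint $T^*=(1-P)QP$. Then $T\ne0$, since otherwise $PQ=PQP$ would be self-adjoint.

(i) \emph{Translations.} Let $G=\{u\in V:Z+u=Z\}$. This is an additive group contained in $Z$, and it is closed in $Z$ by \eqref{closure}. It is invariant under $P$, because $z\pm Pu=P(z\pm u,z)$, and likewise under $Q$. For $z,x,x'\in Z$, Lemma~\ref{proj} gives
\[
P\Big(Q\big(P(z,x),P(z,x')\big),\,z\Big)=z+T(x-x').
\]
The left side lies in $Z$. Taking $x$ or $x'$ to be $o$, we conclude that $TZ\subset G$.

Choose $x\in Z$ with $u:=Tx\ne0$. Every non-zero element of $G$ has positive square, as it lies in $Z$. Since $\ip{T^*u}x=\ip uu>0$, we have $T^*u\neq0$. Hence $w:=TT^*u\in G$ satisfies $\ip wu=\ip{T^*u}{T^*u}>0$, and so $w\ne0$.

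(ii) \emph{Divisibility.} The form is non-negative on $G$, hence on its rational span, hence on its real span. Let $W$ be the Hilbert space obtained from the real span by dividing out null vectors and completing. Since $G$ is complete, it embeds in $W$ as a closed subgroup, and $P,Q$ induce orthogonal projections of $W$. The operator $A=PQP$ on $W$ satisfies $0\le A\le1$ and $A(1-A)=TT^*$.

Fix $t\in\R$. Following Kantorovich (see \cite{Fer}), we round the coefficients in a Bernstein expansion of $ts(1-s)$:
\[
q_n(s)=\sum_{k=1}^{n-1}\Big\lfloor t\binom{n-2}{k-1}\Big\rfloor s^k(1-s)^{n-k}.
\]
For $s\in[0,1]$ we have $|q_n(s)-ts(1-s)|\le\sum_{k=1}^{n-1}s^k(1-s)^{n-k}\le1/n$. By the spectral theorem, $q_n(A)u\to tw$ in $W$. As $q_n$ has integer coefficients, $q_n(A)u\in G$. Therefore there is a unique $w_t\in G$ whose image in $W$ is $tw$.

The map $t\mapsto w_t$ is additive and continuous into $Z$. So $t\mapsto\ip{w_t}y$ is linear for each $y\in Z$, which means that $w_t=tw$ in $V$. Thus $0\ne w\in\cL(Z)$, contradicting Lemma~\ref{hilbert}.
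\end{proof}

For $p=2$, the resulting Boolean algebra is studied in \cite{Lyt}.

\begin{lemma}\label{boolean}
For $Z$ as in Theorem~\ref{commute}, the splittings form a $\sigma$-complete Boolean algebra $\cB(Z)$, with meet $PQ$ and complement $1-P$. If $(P_n)$ is monotone with supremum, respectively infimum, $P$, then $P_n(x,y)\to P(x,y)$ for all $x,y$. The function $P\mapsto d_P^p(x,y)$ is a countably additive measure on $\cB(Z)$.
\end{lemma}

\begin{proof}
The idempotent $PQ$ is a splitting, since $PQx+(1-PQ)y=P(Q(x,y),y)$. So $\cB(Z)$ is a Boolean algebra, and $d_P^p(x,y)=\ip{P(x-y)}{x-y}$ is finitely additive in $P$. In particular $P\le Q$ implies $d_P\le d_Q$. The converse follows by testing on the pairs $(P(1-Q)x,o)$.

Let $(P_n)$ be increasing. For $n\le m$,
\[
d^p\big(P_m(x,y),P_n(x,y)\big)=d^p_{P_m}(x,y)-d^p_{P_n}(x,y).
\]
Hence $P_n(x,y)$ converges. Its limit has distance zero from $x$ for $\lim d_{P_n}$ and from $y$ for $\lim d_{P_n}^\perp$. These two pseudometrics thus form a splitting, which is the supremum of the $P_n$. For decreasing sequences, take complements.
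\end{proof}

\subsection{The maximum metric}\label{comminfty}
An \emph{$r$-chain} is a finite sequence whose consecutive distances are at most $r$. A space is \emph{chain connected} if for every $r>0$ any two points are joined by an $r$-chain. The following is modelled on \cite{McK}.

\begin{theorem}\label{respect}
Let $p=\infty$ and let $Z$ be chain connected. Then any splitting $Q$ of $Z$ respects any other splitting $P$.
\end{theorem}

\begin{proof}
Fix $r>0$. For a splitting $R$, let $B(x)$, $B_R(x)$, $B_R^\perp(x)$ be the closed $r$-balls about $x$ for $d$, $d_R$, $d_R^\perp$. Then $B(x)=B_R(x)\cap B_R^\perp(x)$, and we have:
\begin{enumerate}
\item[(a)] $B(x)\cap B(y)\subset B(R(x,y))$.
\item[(b)] If $d(x,y)\le r$ and $B(x)\cap B(y)\subset B(z)$, then $B_R(x)\cap B_R(y)\subset B_R(z)$, and likewise for $B_R^\perp$.
\end{enumerate}
Statement (a) is clear. For (b), note that $v\in B_R(x)\cap B_R(y)$ implies $R(v,x)\in B(x)\cap B(y)\subset B(z)$.

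Write $x\sim x'$ if $B_P(x)=B_P(x')$. We first show:
\begin{equation}\label{local}
\operatorname{diam}\{x,x',y\}\le r,\quad x\sim x'\quad\Longrightarrow\quad Q(x,y)\sim Q(x',y).
\end{equation}
Put $w=Q(x,y)$, $w'=Q(x',y)$ and $u=P(w,w')$. The set $\{x,x',w,w'\}$ has diameter at most $r$. By (a), $B(w)\cap B(w')\subset B(u)$. Since $B_Q^\perp(w)=B_Q^\perp(w')$, (b) gives
\[
B_Q^\perp(w')\subset B_Q^\perp(u).
\]
Next, $w=Q(x,w')$, so $B(x)\cap B(w')\subset B(w)$. By $x\sim x'$ and (b), we get $B_P(x')\cap B_P(w')\subset B_P(w)=B_P(u)$. As $B_P^\perp(w')=B_P^\perp(u)$, it follows that $B(x')\cap B(w')\subset B(u)$. Since $B_Q(x')=B_Q(w')$, (b) gives
\[
B_Q(w')\subset B_Q(u).
\]
Thus $B(w')\subset B(u)$. Applying (b) once more, $B_P(w')\subset B_P(u)=B_P(w)$. Exchanging $x$ and $x'$ proves \eqref{local}.

Now let $d_P(x,x')=0$ and let $y$ be arbitrary. Assume first that $d(x,x')\le r$. Take an $r$-chain $x=y_0,\dots,y_n=y$, and put $w_k=Q(x,y_k)$ and $w_k'=Q(x',y_k)$. By \eqref{local}, $w_0\sim w_0'$. The set $\{w_k,w_k',w_{k+1}\}$ has diameter at most $r$, and
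\[
w_{k+1}=Q(w_k,w_{k+1}),\qquad w'_{k+1}=Q(w'_k,w_{k+1}).
\]
By \eqref{local} and induction, $Q(x,y)\sim Q(x',y)$. In general, take an $r$-chain $(z_j)$ from $x$ to $x'$ and apply this to the consecutive points of the $r$-chain $(P(x,z_j))$, which also joins $x$ to $x'$.

So $d_P(Q(x,y),Q(x',y))\le r$ for every $r>0$. The second variable of $Q$ is treated by exchanging $d_Q$ and $d_Q^\perp$.
\end{proof}

\section{Splittings of $L^p$-spaces}\label{split}

\subsection{Separable fibres}
We begin by excluding line factors.

\begin{lemma}\label{noline}
Let $p<\infty$.
\begin{enumerate}
\item If almost no fibre of a field $X_\bullet$ has a line factor, then $L^p(S,X_\bullet)$ has none.
\item If $X$ is complete and has no line factor, then $L^p(\Omega,X)$ has none, for any finite measure space $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the $L^p$-space. Its base point $o$ is $\xi_0$ in (1) and a constant in (2), and each fibre is based at $o(s)$. Then $\ip f{P_Ag}$ is the integral over $A$ of $\ip{f(s)}{g(s)}$. Let $w\in\cL(Z)\subset Z$, $f,g\in Z$, $t\in\R$ and $h=f+tw\in Z$. Pairing with all $P_Ag$ gives
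\begin{equation}\label{pointwise}
\ip{h(s)}{g(s)}=\ip{f(s)+tw(s)}{g(s)}\qquad\text{for a.e. }s.
\end{equation}

(1) Take $f=\xi_n$, $g=\xi_m$ and $t\in\mathbb Q$. By density of the $\xi_m(s)$, for almost every $s$ we get $\xi_n(s)+tw(s)\in X_s$ for all $n$ and all rational $t$. If $x_k\to x$ in $X_s$ and $t_k\to t$, and the points $x_k+t_kw(s)$ lie in $X_s$, then expanding the form shows that they are a Cauchy sequence. By \eqref{closure}, $x+tw(s)\in X_s$. Thus $w(s)\in\cL(X_s)=0$.

(2) Let $y$ lie in the essential range of $w$, and take for $f$ a constant $x\in X$. Outside a null-set $N$, \eqref{pointwise} holds simultaneously for all constants $g$ in the separable set $h(\Omega)\cup w(\Omega)$. Hence
\[
d^p(h(s),h(s'))=t^2d^p(w(s),w(s'))\qquad(s,s'\notin N).
\]
So there is $x'\in X$ such that $h(s_k)\to x'$ whenever $s_k\notin N$ and $w(s_k)\to y$. Given any $z\in X$, we can choose such $s_k$ for which \eqref{pointwise} also holds with $g=z$. In the limit, $\ip{x'}z=\ip{x+ty}z$. Thus $x+ty=x'\in X$ for all $x$ and $t$, and $y\in\cL(X)=0$. Hence $w=0$.
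\end{proof}

For $p=\infty$, call a field \emph{admissible} if it is constant and its fibre is $\infty$-irreducible and uniformly chainable.

\begin{theorem}\label{factors}
Let $1\le p\le\infty$ and let $X_\bullet$ be admissible. Then every splitting $Q$ of $Z=L^p(S,X_\bullet)$ equals $P_A$ for some measurable $A\subset S$.
\end{theorem}

\begin{proof}
(i) \emph{$Q$ respects every $P_A$.} For $p<\infty$, admissible fibres have no line factor, so this follows from Lemma~\ref{noline} and Theorem~\ref{commute}. For $p=\infty$ it suffices, by Theorem~\ref{respect}, to see that $Z$ is chain connected. Given $f,g\in Z$ and $r>0$, choose countably valued $f',g'$ within distance $r$ of $f,g$. The function $d(f',g')$ is essentially bounded. So the countably many pairs of values $(f'(s),g'(s))$ can be joined by $r$-chains with a common number of steps. These assemble to an $r$-chain in $Z$.

(ii) \emph{Fibrewise splittings.} Put $o=\xi_0$, $\pi f=Q(f,o)$ and $\pi'f=Q(o,f)$. Then $d_Q(f,g)=d_{L^p}(\pi f,\pi g)$ and $d_Q^\perp(f,g)=d_{L^p}(\pi'f,\pi'g)$. Since $Q$ respects $P_A$ and $P_{A^c}$, we have $\pi P_A(f,o)=P_A(\pi f,o)$, and likewise for $\pi'$. Apply $d_{L^p}=\|(d_Q,d_Q^\perp)\|_p$ to $P_A(f,o)$ and $P_A(g,o)$. We find that the two sides of
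\begin{equation}\label{fibre}
d(f,g)=\big\|\big(d(\pi f,\pi g),\,d(\pi'f,\pi'g)\big)\big\|_p,
\end{equation}
where the norm is that of $\R^2$, have the same $L^p$-norm over every $A$. So \eqref{fibre} holds almost everywhere.

For almost every $s$, we can therefore define pseudometrics on $\{\xi_n(s)\}$ by
\[
a_s(\xi_n(s),\xi_m(s))=d(\pi\xi_n,\pi\xi_m)(s),\quad b_s(\xi_n(s),\xi_m(s))=d(\pi'\xi_n,\pi'\xi_m)(s).
\]
They satisfy $\|(a_s,b_s)\|_p=d$ and extend continuously to $X_s$. By \eqref{fibre}, $d(\pi f,\pi\xi_n)\le d(f,\xi_n)$ almost everywhere, for all $n$. By density of the $\xi_n(s)$ it follows that, for all $f,g\in Z$,
\begin{equation}\label{ab}
a_s(f(s),g(s))=d(\pi f,\pi g)(s)\qquad\text{for a.e. }s,
\end{equation}
and likewise for $b_s$ and $\pi'$. The section $h=Q(\xi_n,\xi_m)$ satisfies $\pi h=\pi\xi_n$ and $\pi'h=\pi'\xi_m$. Hence $a_s(\xi_n(s),h(s))=0=b_s(h(s),\xi_m(s))$ almost everywhere. This gives \eqref{inf}, so $(a_s,b_s)$ is a splitting of $X_s$.

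(iii) By irreducibility, $a_s=0$ or $b_s=0$ for almost every $s$. The set $A=\{s:b_s=0\}$ is measurable, and \eqref{ab} shows that $Q=P_A$.
\end{proof}

\subsection{Non-separable targets}
Without separability the null-sets above cannot be chosen uniformly. We extract a splitting of the target in another way.

\begin{theorem}\label{factorsns}
Let $p<\infty$, let $\Omega$ be a finite measure space, and let $X$ be complete, $p$-irreducible and not a $p$-line. Then every splitting $Q$ of $L^p(\Omega,X)$ equals some $P_A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{noline} and Theorem~\ref{commute}, $Q$ commutes with all $P_A$. We claim that for constants $x,y\in X$,
\begin{equation}\label{twovalues}
Q(x,y)(\omega)\in\{x,y\}\qquad\text{for a.e. }\omega.
\end{equation}
Suppose instead that the essential range of $Q(x,y)$ contains a point $z\notin\{x,y\}$. Take $y$ as base point. The sets $A_n=\{d(Q(x,y),z)<2^{-n}\}$, $n\geq1$, have positive measure, and $Q$ restricts to a splitting of each factor $L^p(A_n,X)$. Give $\Omega^*=\prod_nA_n$ the product of the normalized measures, and put $Z=L^p(\Omega^*,X)$. By \eqref{fubini}, letting $Q$ act in the $n$-th variable defines a splitting $Q_n$ of $Z$ with $d(Q_nx,z)\le2^{-n}$. Since $Q_n$ is $1$-Lipschitz and idempotent, also $d(Q_nz,z)\le2^{1-n}$.

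By Lemma~\ref{noline}, $Z$ has no line factor. So we can form in $\cB(Z)$
\[
R_N=\inf_{n\ge N}Q_n,\qquad R=\sup_NR_N.
\]
We have $d(Q_N\cdots Q_Mx,z)\le\sum_{n=N}^M2^{1-n}\le2^{2-N}$. By Lemma~\ref{boolean}, $R(x,y)=Rx=z$.

Let $Z_N\subset Z$ be the closed subspace of functions that depend only on the variables $n\ge N$. It is stable under the operation $Q_n$ for $n\ge N$, and hence under $R_M$ for $M\ge N$. So for constants $a,b$, the function $R(a,b)$ lies in every $Z_N$. By Kolmogorov's zero-one law it is constant. Thus $R$ restricts to a splitting of $X$, which is non-trivial because $R(x,y)\notin\{x,y\}$. This contradiction proves \eqref{twovalues}.

Now fix a constant base point $o$. By \eqref{twovalues}, each constant $x\ne o$ satisfies $Qx=P_{A(x)}x$ for some set $A(x)$. Suppose that $C\subset A(x)\setminus A(y)$ has positive measure, where $x,y\neq o$. Then $P_CQ(x,y)=P_Cx+P_Cy$. By \eqref{twovalues} we can shrink $C$ so that $P_CQ(x,y)$ equals $P_Cx$ or $P_Cy$. This is absurd, as both are non-zero. So $A=A(x)$ does not depend on $x$. Hence $Q=P_A$ on constants, by commutation on simple functions, and by density everywhere.
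\end{proof}

\subsection{The de Rham decomposition}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{hilbert} we may assume that $X$ has no line factor. We may also assume that it is not a point. Let $z_0=o,z_1,\dots$ be dense in $X$.

(i) \emph{The base.} Choose $c_n>0$ with $\sum c_nd^p(z_n,o)<\infty$, and put
\[
\nu(P)=\sum_nc_n\,d_P^p(z_n,o),\qquad P\in\cB(X).
\]
By Lemma~\ref{boolean} this is a finite, countably additive measure. It is strictly positive, because $\nu(P)=0$ forces $Pz_n=0$ for all $n$. Since $P\triangle Q=(P-Q)^2$, we have $\nu(P\triangle Q)=\sum c_nd^p(Pz_n,Qz_n)$, so the associated metric is separable. By (M2), $\cB(X)$ is the measure algebra of a standard measure space $(S,\nu)$. Write $Q_A$ for the splitting that corresponds to $A\subset S$.

(ii) \emph{The fibres.} By Radon--Nikodym there are Borel functions $s\mapsto\delta_s(n,m)\geq0$ with
\[
d^p_{Q_A}(z_n,z_m)=\int_A\delta_s(n,m)^p\,d\nu(s).
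\]
Almost every $\delta_s$ is a pseudometric on $\N$. Indeed, otherwise there would be indices $n,k,m$, rationals $\alpha>\beta+\beta'$ and a set $A$ of positive measure on which $\delta_s(n,m)>\alpha$, $\delta_s(n,k)<\beta$ and $\delta_s(k,m)<\beta'$. This contradicts the triangle inequality for $d_{Q_A}$. Discard the exceptional null-set. Let $X_s$ be the completed metric quotient of $(\N,\delta_s)$, and let $\xi_n(s)$ be the class of $n$.

The assignment $z_n\mapsto\xi_n$ extends to an isometric embedding $X\to L^p(S,X_\bullet)$ under which $d_{Q_A}$ becomes $d_A$ for all $A$. Its image is closed and stable under all $P_A$, so it is onto by Lemma~\ref{simple}. Thus $X=L^p(S,X_\bullet)$, and every splitting of this space is some $P_A$. The fibres are points only over a null-set, because $\nu$ is strictly positive.

(iii) \emph{Irreducibility.} Consider the triples $(s,a,b)$, where $a,b$ are non-zero pseudometrics on $\N$ satisfying $a^p+b^p=\delta_s^p$ and \eqref{inf}. They form a Borel subset of $S\times\R^{\N\times\N}\times\R^{\N\times\N}$. By Lemma~\ref{dense}, its projection $A$ is the set of $s$ for which $X_s$ has a non-trivial splitting. By (M3) we can choose such splittings $(a_s,b_s)$ measurably on $A$. Outside $A$, put $(a_s,b_s)=(\delta_s,0)$.

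For $f,g\in L^p(S,X_\bullet)$, the functions $a_s(f(s),g(s))$ and $b_s(f(s),g(s))$ are measurable, by the approximation in Lemma~\ref{simple}. Let $h(s)$ be the point with the first coordinate of $f(s)$ and the second coordinate of $g(s)$. Then $d^p(h,\xi_n)=a_s^p(f,\xi_n)+b_s^p(g,\xi_n)$, so $h\in L^p(S,X_\bullet)$. Hence the $L^p$-norms of $a_s$ and $b_s$ define a splitting of $X$, which equals some $P_C$. Taking $f=\xi_n$ and $g=\xi_m$ shows that $b_s=0$ almost everywhere on $C$ and $a_s=0$ almost everywhere outside $C$. Therefore $\nu(A)=0$.

(iv) \emph{No lines.} Consider the pairs $(s,\alpha)\in S\times\R^\N$ such that $\alpha_0=0$, the sequence $\alpha$ is dense in $\R$, and $\delta_s(n,m)^p=(\alpha_n-\alpha_m)^2$ for all $n,m$. They form a Borel set, whose projection $A$ is the set of $s$ for which $X_s$ is a $p$-line. A measurable choice of $\alpha$ on $A$ identifies the factor $L^p(A,X_\bullet)$ with $L^2(A,\R)^{(p)}$. Since $X$ has no line factor, $\nu(A)=0$.
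\end{proof}

Formula \eqref{LpX} now follows from \eqref{fubini} and $L^p(\Omega,H^{(p)})=L^2(\Omega,H)^{(p)}$.

\section{Main argument}\label{main}

\subsection{Isometric localization and rigidity}
The next two proofs follow the scheme of \cite[Section 5.2]{Len}.

\begin{lemma}\label{Psi}
Let $\gamma$ be an isometry between two $L^p$-spaces, each of which is as in Theorem~\ref{factors} or Theorem~\ref{factorsns}. Then there is a Boolean isomorphism $\Psi$ of the measure algebras with $d_A(f,g)=d_{\Psi(A)}(\gamma f,\gamma g)$ for all $A,f,g$.
\end{lemma}

\begin{proof}
The isometry $\gamma$ induces a bijection between the splittings of the two spaces, all of which have the form $P_A$. Since the fibres have at least two points, $d_A\le d_C$ holds if and only if $A\subset C$ up to a null-set. So we obtain an order isomorphism $\Psi$ of the measure algebras, and this is a Boolean isomorphism.
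\end{proof}

\begin{theorem}\label{isometries}
Let $1\le p\le\infty$ and let $X_\bullet,Y_\bullet$ be admissible fields over $S,S'$. A map $\gamma:L^p(S,X_\bullet)\to L^p(S',Y_\bullet)$ is an isometry if and only if it has the form \eqref{form}, with $\varphi$ a nonsingular isomorphism and $(\rho_t)$ a $p$-integrable family of similarities with factors $\lambda(t)=J_\varphi(t)^{1/p}$. For $p=\infty$ this means $\lambda=1$.
\end{theorem}

\begin{proof}
Let $\gamma$ be an isometry. By Lemma~\ref{Psi} and (M1), $d_A(f,g)=d_{\varphi^{-1}(A)}(\gamma f,\gamma g)$ for a nonsingular isomorphism $\varphi:S'\to S$. Since $A$ is arbitrary, a change of variables gives, for all $f,g$,
\begin{equation}\label{dilation}
d(\gamma f(t),\gamma g(t))=\lambda(t)\,d\big(f(\varphi(t)),g(\varphi(t))\big)\qquad\text{for a.e. }t.
\end{equation}
Apply this to all pairs $\xi_n,\xi_m$. For almost every $t$, the assignment $\xi_n(\varphi(t))\mapsto\gamma\xi_n(t)$ then extends to a map $\rho_t:X_{\varphi(t)}\to Y_t$ that multiplies distances by $\lambda(t)>0$. Its image is closed. Taking $g=\xi_n$ in \eqref{dilation}, and letting $\xi_n(\varphi(t))$ approach $f(\varphi(t))$, proves \eqref{form}. Let $\eta_n$ be the sections defining $Y_\bullet$. Applying \eqref{form} to $\gamma^{-1}\eta_n$ shows that the image of $\rho_t$ contains all $\eta_n(t)$ for almost every $t$. So $\rho_t$ is onto.

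Conversely, let $\gamma$ be given by \eqref{form}. Then $\gamma f$ is measurable, by the approximation in Lemma~\ref{simple}, and \eqref{dilation} holds. So $\gamma$ is an isometric embedding. For $g\in L^p(S',Y_\bullet)$ put $f(\varphi(t))=\rho_t^{-1}(g(t))$. Then $d(f,\xi_n)\circ\varphi=\lambda^{-1}d(g,\gamma\xi_n)$, so $f\in L^p(S,X_\bullet)$ and $\gamma f=g$.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Theorem~\ref{D}]
By Lemma~\ref{noline}, the direct integrals have no line factors. By the uniqueness in Lemma~\ref{hilbert}, an isometry carries the given splitting of the domain to that of the target, and hence is a product map. Now apply Theorem~\ref{isometries}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and \ref{B}]
A $p$-line is self-similar, so in both theorems the hypotheses make the constant field $X$ admissible. By Theorem~\ref{isometries}, every isometry has the form \eqref{form}. If $p=\infty$, the $\rho_t$ are isometries. If $p<\infty$, they are isometries because $X$ is not self-similar; then $J_\varphi=1$ and $\varphi\in\Aut(\Omega)$. So every isometry is the product of one of type (2) and one of type (1). Conjugating $\rho$ by $f\mapsto f\circ\varphi$ gives $\rho\circ\varphi$, so the subgroup (2) is normal. An isometry of type (2) that fixes a countable dense set of constants is the identity, so the two subgroups meet trivially. This proves \eqref{rigid} and \eqref{rigidinfty}.

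For the converse statements, suppose first that $X=X_1\times_pX_2$ non-trivially. The assumption on $\Omega$ provides $\varphi\ne\id$ in $\Aut(\Omega)$, or in $\Aut^*(\Omega)$ if $p=\infty$. The isometry $\gamma(f_1,f_2)=(f_1\circ\varphi,f_2)$ is not the identity, but it fixes all constants. If it were of the form $f\mapsto\rho(f\circ\psi)$, we would get $\rho=\id$. Then $f_2\circ\psi=f_2$ for all $f_2$, so $\psi=\id$, a contradiction.

Suppose next that $p<\infty$ and that $\sigma:X\to X$ is a similarity with factor $\lambda\ne1$. Choose disjoint sets $A,C$ in the atomless part of $\Omega$ with $\mu(A)=\lambda^p\mu(C)>0$. By (M2) there is an involution $\varphi$ which maps $C$ onto $A$ with Jacobian $\lambda^p$ and fixes all points outside $A\cup C$. Put $\rho_t=\sigma$ on $C$, $\rho_t=\sigma^{-1}$ on $A$, and $\rho_t=\id$ elsewhere. Then \eqref{form} defines an isometry $\gamma$, and $d(\gamma x,\gamma y)=\lambda d(x,y)$ on $C$ for constants $x,y$. This is impossible for the isometries on the right of \eqref{rigid}.
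\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
We need three facts about a complete Riemannian manifold $M$.

First, $M$ is $p$-irreducible for $p\ne2$. The factors of a splitting are $1$-Lipschitz retracts of $M$, hence geodesic. So a non-trivial splitting would embed a rectangle of $(\R^2,\|\cdot\|_p)$ isometrically in $M$. In $M$ the comparison angles between two geodesics from a point converge, whereas a normed space with this property is Euclidean \cite[Proposition I.4.5]{BH}.

Second, for $p=2$ the fibres of a splitting are closed convex subsets in which geodesics extend, by \cite[I.5.3]{BH}. They are therefore totally geodesic submanifolds, and $2$-irreducibility is irreducibility in the Riemannian sense.

Third, $M$ is self-similar only if it is a Euclidean space; see the proof of \cite[Theorem E]{Len}.

Now (1) follows from Theorems~\ref{A} and \ref{B}. For (2), note that $M$ and $N$ are not $p$-lines, since these are not geodesic for $p>2$. So Theorem~\ref{isometries} provides similarities $\rho_t:M\to N$, which are isometries if $p=\infty$. Let $p<\infty$. If $M$ is Euclidean, then so is $N$, with the same dimension. Otherwise all $\rho_t$ have the same factor, so $J_\varphi$ is constant. Since $\int J_\varphi\,d\mu=1$, the $\rho_t$ are isometries.

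The decomposition in (3) comes from $L^2((\Omega,\mu),cM_j)=L^2((\Omega,c^2\mu),M_j)$. Apply Theorem~\ref{D} to the field over $\bigsqcup_j\Omega_j$ with fibre $M_j$ over $\Omega_j$. The map $\varphi$ preserves each $\Omega_j$, because the $M_j$ are pairwise non-similar. No $M_j$ is self-similar, so the $\rho_t$ are isometries and $\varphi$ preserves the measure.
\end{proof}

\begin{remark}
For $0<p<1$, the metric $\int d^p(f,g)\,d\mu$ is that of $L^1(\Omega,(X,d^p))$. If $X$ has at least two points, then $(X,d^p)$ is $1$-irreducible. Indeed, a non-trivial splitting would give a triangle in $X$ with sides $a,b>0$ and $(a^p+b^p)^{1/p}>a+b$. So in this range \eqref{rigid} holds for every such complete separable $X$ that is not self-similar.
\end{remark}

\subsection{Necessity of the remaining assumptions}

\begin{proof}[Proof of Theorem~\ref{F}]
The first assertion is Lemma~\ref{Psi}. For the second, we replace $[0,1]$ by the isomorphic space $\Omega=\{0,1\}^\N$ with the coin-tossing measure. Let $T$ be the set of finite binary words, and identify each $\tau\in\Omega$ with the set of its initial segments in $T$. Distinct elements of $\Omega$ then have finite intersection. Put
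\[
X=(T\times\Z_2)\ \sqcup\ \{(\tau,F):\tau\in\Omega,\ F\subset\tau\text{ finite}\}.
\]
Let $(\tau,F)$ have distance $1$ from $(u,\chi_F(u))$ for each $u\in\tau$, and let all other pairs of distinct points have distance $(3/2)^{1/p}$. This is a complete metric. The space is bounded, so it is not self-similar. It is $p$-irreducible, since a non-trivial splitting would produce two points with $d^p\ge2$.

For $\omega\in\Omega$, the formulas
\[
\sigma_\omega(u,\varepsilon)=(u,\varepsilon+\chi_\omega(u)),\qquad\sigma_\omega(\tau,F)=(\tau,F\triangle(\tau\cap\omega))\quad(\tau\ne\omega)
\]
define an isometric involution of $X$ minus the points $(\omega,F)$. Every $f\in L^p(\Omega,X)$ has countable range, so $\gamma f(\omega)=\sigma_\omega(f(\omega))$ is defined almost everywhere. It is measurable with countable range, and $\gamma$ is an isometric involution of $L^p(\Omega,X)$.

Suppose that $\gamma$ has the form \eqref{form}. Testing on the countably many constants in $T\times\Z_2$, we find $\omega$ and an isometry $\rho_\omega$ of $X$ that agrees with $\sigma_\omega$ on $T\times\Z_2$. The point $(\omega,\emptyset)$ has distance $1$ from $(u,0)$ for all $u\in\omega$. So its image under $\rho_\omega$ has distance $1$ from $(u,1)$ for all $u\in\omega$. There is no such point in $X$, because the sets $F$ are finite.
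\end{proof}

\begin{example}\label{exinfty}
In Theorem~\ref{B}, uniform chainability cannot be replaced by connectedness. Let $X=\R$ with the metric $\min\{|x-y|,1\}$. This space is complete, separable and connected. It is $\infty$-irreducible, because a product of two non-trivial connected spaces has no cut point. The space $L^\infty([0,1],X)$ consists of all measurable real functions, and essentially bounded functions have distance $1$ from the others. So adding $1$ to the essentially bounded functions, and fixing all others, is an isometry. If it had the form \eqref{form}, testing on constants would give $\rho_t(x)=x+1$. For unbounded $f$ we would get both $f\circ\varphi+1=f$ and $-f\circ\varphi+1=-f$, which is absurd.
\end{example}

\end{document}
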